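\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fB}{\mathfrak B}
\newcommand{\bN}{\mathbb N}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\var}{\varepsilon}
\title{\bf Making \v Cech Cocycles Holomorphic, One Index at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $L\to X$ be a holomorphic Banach bundle, and $\fU$ a cover of $X$ by the slices of a Stein open subset of $A\times X$. Lempert proved that the \v Cech cochains that depend holomorphically on their indices suffice to compute the groups $H^n(\fU,L)$, together with their topology. We give a proof that stays inside the \v Cech complex: each application of Theorem B makes a cocycle holomorphic in one more index. The open mapping property needed for the topological statement is proved as well.
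\end{abstract}

\section{Introduction}

Let $L\to X$ be a holomorphic vector bundle, and let the members of an open cover $\fU=\{U_a\colon a\in A\}$ of $X$ be labeled by the points of a complex manifold $A$. The \v Cech complex $C^\bullet(\fU,L)$ then has a subcomplex $C^\bullet_\hol(\fU,L)$, formed by the cochains for which $f_{a_0\ldots a_n}(x)$ is holomorphic jointly in $a_0,\ldots,a_n$ and $x$. Our purpose is to give a simpler proof of the following theorem of Lempert \cite{L1}.

\begin{thm}\label{intro}
Suppose that $S=\{(a,x)\colon x\in U_a\}$ is open in $A\times X$ and Stein. Then the inclusion of $C^\bullet_\hol(\fU,L)$ in $C^\bullet(\fU,L)$ is an isomorphism on cohomology.
\end{thm}

The idea can be seen on a $1$--cocycle $f$. Its pullback to $S$ splits by Theorem B, so that $f_{bc}(x)=u_c(a,x)-u_b(a,x)$ with each $u_c$ holomorphic in $(a,x)$. If $g_a(x)=u_a(a,x)$, then
$$
(f-\delta g)_{ab}(x)=u_c(a,x)-u_c(b,x)\qquad\text{whenever }x\in U_a\cap U_b\cap U_c,
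$$
and the right hand side is holomorphic in $(a,b,x)$. In higher degrees we repeat this step, gaining one index each time.

Covers with continuous parameters were used earlier in \cite{EGW,BEG} to represent cohomology by relative de Rham complexes. The proof in \cite{L1} builds two double complexes on the fiber powers of $S$, compares four edge maps into their total complexes, and follows the topologies through these maps with the homological algebra of \cite[Section 2]{L2}. We also apply Theorem B on the fiber powers of $S$, but the rest is replaced by one formula, (\ref{formula}). Improving a cochain index by index is a device familiar from group cohomology, where it occurs in the normalization theorem of \cite{EM} and in the filtration of \cite{HS}.

We prove the theorem in its full form, \cite[Theorem 3.1]{L1}: for Banach manifolds and bundles, as an isomorphism of topological vector spaces, and also for alternating cochains. Section 2 collects the background, Section 3 states the result, and Section 4 proves it. For Theorem \ref{intro} the only analytic input is Theorem B. For the topological statement one must also know that the \v Cech coboundary on a Stein manifold is open. This fact is quoted in \cite{L1} from \cite{L2}. The simplification is in Section 4, but so as not to leave any of the work to that quotation, we prove the fact in Section 5.

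\section{Stein manifolds and bounded families}

Our conventions are those of \cite{L1}. Manifolds are Hausdorff and modeled on Banach spaces, with no countability assumption. A manifold is Stein if each of its components is biholomorphic to a closed direct submanifold of a pseudoconvex open set in a Banach space with a Schauder basis. Disjoint unions, finite products, and closed direct submanifolds of Stein manifolds are Stein. Hence so is the intersection of two Stein open sets, which is the diagonal in their product. An exhaustion of a manifold is an increasing sequence of open subsets, possibly empty, that covers it.

\begin{thm}\label{AB}
Let $L\to M$ be a holomorphic Banach bundle over a Stein manifold.

(a) $L$ is a direct summand of a trivial Banach bundle $M\times E$.

(b) If $\fV$ is a cover of $M$ by Stein open sets, and $C^{-1}(\fV,L)=\Gamma(M,L)$, then the augmented \v Cech complex $0\to C^{-1}(\fV,L)\to C^0(\fV,L)\to\cdots$ is exact.

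(c) For any exhaustion $(G_j)$ of $M$ there is an exhaustion by Stein open sets $M_j\subset G_j$.
\end{thm}

Parts (a) and (b) are Theorems A and B of Lempert and Patyi \cite{LP,P} in the case of bundles, the latter combined with Leray's theorem. Part (c) comes from plurisubharmonic domination \cite{P}: on a pseudoconvex open set $\Omega$ as above, any locally bounded function is majorized by a continuous plurisubharmonic $v$. Indeed, we may take $M$ connected and closed in $\Omega$, majorize the function equal to $\min\{j\colon x\in G_j\}$ on $M$ and to $0$ elsewhere, and put $M_j=M\cap\{v<j\}$.

Call a family of holomorphic sections \emph{bounded} if, in local trivializations, it is uniformly bounded near each point. Call a seminorm bounded if it is bounded on each bounded family. The $\tau_\delta$ topology on $\Gamma(M,L)$ is given by all bounded seminorms. This is the topology used in \cite{L1}. For a trivial bundle it is defined there as the locally convex direct limit of the Banach spaces with unit balls $\{f\colon\|f(x)\|\le w(x)\text{ for all }x\}$, $w>0$ locally bounded; these balls are bounded families, and each bounded family lies in one. For general $L$ it is defined as a quotient topology by means of (a), and both the inclusion and the projection in (a) preserve boundedness.

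Pullback by a holomorphic map preserves bounded families, and so is continuous. We topologize $C^q(\fV,L)$ as the space of sections over the disjoint union of the sets $V_{a_0}\cap\ldots\cap V_{a_q}$, and give the space $Z^q(\fV,L)$ of cocycles the subspace topology.

\begin{prop}\label{open}
In Theorem \ref{AB}(b) the maps $\delta\colon C^{q-1}(\fV,L)\to Z^q(\fV,L)$, $q\ge0$, are open.
\end{prop}

This is the case of bundles in \cite[Theorem 4.6]{L2}. We shall derive it from Theorem \ref{AB} in Section 5.

\section{Partially holomorphic cochains}

Let $A,X$ be complex manifolds, $L\to X$ a holomorphic Banach bundle, and $\fU=\{U_a\colon a\in A\}$ an open cover of $X$ for which $S=\{(a,x)\colon x\in U_a\}$ is a Stein open subset of $A\times X$. We write $L$ also for the pullbacks of $L$. The fiber power
$$
S^{[n+1]}=\{(a_0,\ldots,a_n,x)\colon x\in U_{a_0}\cap\ldots\cap U_{a_n}\}
$$
is a closed direct submanifold of $S^{n+1}$, hence Stein. So are its slices, obtained by fixing $a_r,\ldots,a_n$. For $0\le r\le n+1$ let $S^n_r$ be the disjoint union of these slices, and let
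$$
F^n_r=\Gamma(S^n_r,L),
$$
with the $\tau_\delta$ topology. Thus $F^n_r$ consists of the $n$--cochains that are holomorphic in $x$ and in the first $r$ indices. There are continuous inclusions
$$
C^n_\hol(\fU,L)=F^n_{n+1}\subset\ldots\subset F^n_1\subset F^n_0=C^n(\fU,L).
$$
The cohomology $H^n_\hol(\fU,L)$ of $C^\bullet_\hol(\fU,L)$ gets a \emph{finer} topology from $F^n_{n+1}$ and a \emph{coarser} one from $F^n_0$.

\begin{thm}\label{main}
For $n\ge0$ the map $H^n_\hol(\fU,L)\to H^n(\fU,L)$ induced by inclusion is an isomorphism of topological vector spaces, for the finer as well as for the coarser topology. This remains true if both groups are formed with alternating cochains.
\end{thm}

\section{The proof of Theorem \ref{main}}

The theorem will follow by iterating

\begin{prop}\label{step}
Let $0\le r\le n$.

(a) If $f\in F^n_r$ and $\delta f\in C^{n+1}_\hol(\fU,L)$, then $f$ differs by a coboundary from some $f'\in F^n_{r+1}$.

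(b) For each zero neighborhood $W'\subset F^n_{r+1}$ there is a zero neighborhood $W\subset F^n_r$ such that for cocycles $f\in W$ one can choose $f'\in W'$.
\end{prop}

\begin{proof}
On cochains of degree $m\ge r$ write $\delta=e+d$, where $e$ collects the terms that omit one of $a_0,\ldots,a_r$, and $d$ those that omit a later index. Let $s$ repeat the index $a_r$:
$$
(sf)_{a_0\ldots a_{m-1}}=(-1)^{r+1}f_{a_0\ldots a_ra_r\ldots a_{m-1}}\quad\text{if }m>r,\qquad sf=0\quad\text{if }m=r.
$$
Up to the common sign $(-1)^{r+1}$, $d$ is the \v Cech coboundary in the indices after $a_r$, and $s$ is the cone operator with vertex $a_r$. Therefore
$$
d^2=0,\qquad ds+sd=\id.
$$
Omitting one of $a_0,\ldots,a_r$ is a holomorphic map $S^{m+1}_{r+1}\to S^m_r$, and repeating $a_r$ is a holomorphic map $S^m_r\to S^{m+1}_r$. So we have continuous operators
$$
e\colon F^m_r\to F^{m+1}_{r+1},\qquad s\colon F^{m+1}_r\to F^m_r.
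$$
The point is that $e$ gains a holomorphic index.

Now $df=\delta f-ef$ is a $d$--closed element of $F^{n+1}_{r+1}$. But $(F^m_{r+1},d)_{m\ge r}$ is, up to sign, the augmented \v Cech complex of the Stein manifold $S^{[r+1]}$ for the Stein cover by the preimages of the $U_a$. By Theorem \ref{AB}(b), $df=du$ with some $u\in F^n_{r+1}$. Then $f-u=ds(f-u)$, whence
\begin{equation}\label{formula}
f'=f-\delta s(f-u)=u-es(f-u)\in F^n_{r+1}.
\end{equation}
(If $n=r$, this reads $f'=f=u$.) This proves (a).

By (\ref{formula}), $f'\in F^n_{r+1}$ is a continuous linear function of $(f,u)\in F^n_r\times F^n_{r+1}$. If $f$ is a cocycle, the equation for $u$ is $du=-ef$. By Proposition \ref{open} it has a solution in any prescribed zero neighborhood, once $f$ is close enough to $0$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Applying (a) with $r=0,\ldots,n$, we see that any $n$--cochain with holomorphic coboundary is the sum of a holomorphic cochain and a coboundary. For cocycles this says that inclusion is surjective on cohomology. For a primitive of a holomorphic cocycle it yields a holomorphic primitive, so inclusion is also injective on cohomology. This already proves Theorem \ref{intro}.

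The bijection $H^n_\hol(\fU,L)\to H^n(\fU,L)$ is continuous for both topologies. By (b), applied with $r=n,\ldots,0$, it is open for the finer topology, and therefore also for the coarser one.

Finally, antisymmetrization in the indices commutes with $\delta$ and is a continuous projection on both $F^n_0$ and $F^n_{n+1}$. It splits the isomorphism just obtained into a topological direct sum of two maps, one of which is the map for alternating cochains. Hence that map is a topological isomorphism too.
\end{proof}

\section{The proof of Proposition \ref{open}}

The proposition passes to direct summands, so we assume $L=M\times E$. By Cauchy's estimates a bounded family $(f_i)_{i\in I}$ of holomorphic $E$--valued functions is the same as one holomorphic function with values in $\ell^\infty(I,E)$. Theorem \ref{AB}(b) with this fiber gives:
\begin{itemize}
\item[(B)] For a Stein cover of a Stein manifold, each bounded family of cocycles is the coboundary of a bounded family of cochains.
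\end{itemize}
Thus if $p_0$ is a continuous seminorm on $C^{q-1}(\fV,L)$, the seminorm $\inf\{p_0(u)\colon\delta u=z\}$ on $Z^q(\fV,L)$ is bounded. So it suffices to prove

\begin{lemma}\label{born}
Every bounded seminorm $p$ on $Z^q(\fV,L)$ is continuous.
\end{lemma}

This is automatic when $C^q(\fV,L)$ is a Fr\'echet space, but in general a subspace of a direct limit need not carry the direct limit topology. We shall concentrate $p$ on a compact set and then use Taylor expansions. The first step adapts the known passage from the solvability of Mittag-Leffler problems to bornologicity, see \cite[Chapter 3]{W}; compare also \cite{M}. The second is the argument behind the theorem of Palamodov and Retakh on subspaces of direct limits \cite{Pa,R}.

To begin with, assume that $M$ is connected and $\fV=\{V_a\}$ is countable. Then $T=\coprod V_a$ is second countable and has a complete metric, which we fix. Let $\pi\colon T\to M$ be the projection. Call an open $G\subset T$ \emph{admissible} if $G$ and $\pi G$ are Stein. Such a $G$ amounts to a Stein cover $\{G\cap V_a\}$ of $\pi G$. Its $q$--cochains are the holomorphic functions on the $(q+1)$--fold fiber power $G^{[q+1]}$ over $M$, where $G^{[0]}=\pi G$. We write $C^q(G)$, $Z^q(G)$ for the $E$--valued cochains and cocycles, and $\|f\|_O\le\infty$ for the supremum of $\|f\|$ over a set $O$.

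\begin{lemma}\label{local}
Let $G$ be admissible, $p$ a bounded seminorm on $Z^q(G)$, and $\fB$ an open cover of $G$. There are an admissible $G'\subset G$, covered by finitely many members of $\fB$, and a bounded seminorm $p'$ on $Z^q(G')$ such that $p(z)=p'(z|G')$.
\end{lemma}

\begin{proof}
By Theorem \ref{AB}(c) we can exhaust $G$ by Stein sets $H_j$, each covered by finitely many members of $\fB$, and then $\pi G$ by Stein sets $M_j\subset\pi H_j$. The sets $G_j=H_j\cap\pi^{-1}M_j$ are admissible and exhaust $G$.

Fix a countable base of $G^{[q+1]}$, closed under finite unions. Call a basic set $O$ a \emph{carrier} if $p\le c\|\ \|_O$ with some $c>0$. Every exhaustion by basic sets $O_k$ contains a carrier. Otherwise there would be cocycles with $\|z_k\|_{O_k}\le1$ and $p(z_k)=k$, and these form a bounded family.

We regard bounded sequences as functions with values in $\hat E=\ell^\infty(\bN,E)$. It is enough to find $j$ and a carrier $O\subset G_j^{[q+1]}$ such that
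\begin{itemize}
\item[($*$)] for each $\hat E$--valued $q$--cocycle $g$ of $G_j$ there is an $\hat E$--valued $q$--cocycle $z$ of $G$ with $\|g-z\|_O<\infty$.
\end{itemize}
Indeed, $p'(g)=\inf\{p(z)+c\|g-z\|_O\colon z\in Z^q(G)\}$ is then a bounded seminorm on $Z^q(G_j)$, and $p\le c\|\ \|_O$ implies $p'(z|G_j)=p(z)$.

Suppose there are no such $j$ and $O$. List the carriers as $O_1,O_2,\ldots$, each infinitely often. If $O_j\subset G_j^{[q+1]}$, let $g_j$ be a cocycle of $G_j$ for which ($*$) fails with $O=O_j$; otherwise let $g_j=0$. Write $g_j=\delta u_j$, with $u_j$ holomorphic on $N_j=G_j^{[q]}$. For the Stein cover $\{N_k\}$ of $G^{[q]}$ define $0$--cochains $\sigma^j$ by
$$
\sigma^j_k=u_j|N_k\quad\text{if }k\le j,\qquad\sigma^j_k=0\quad\text{if }k>j.
$$
Their coboundaries form a bounded sequence, because $\sigma^j_l-\sigma^j_k=0$ once $j\ge k,l$. By (B) there is a bounded sequence of $0$--cochains $h^j$ with the same coboundaries. Then $\sigma^j-h^j$ defines a holomorphic $v_j\colon G^{[q]}\to\hat E$, and $u_j-v_j=h^j_k$ on $N_k$ for $j\ge k$. Consequently $(g_j-\delta v_j)_{j\ge k}$ is a bounded sequence on $G_k^{[q+1]}$, for each $k$.

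So $G^{[q+1]}$ is covered by basic sets $O$ such that, for all large $j$, we have $O\subset G_j^{[q+1]}$ and $\|g_j-\delta v_j\|_O<\infty$. Finite unions inherit this property, hence some carrier has it. That carrier equals $O_j$ for arbitrarily large $j$, contradicting the choice of $g_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{born} for connected $M$ and countable $\fV$]
Apply Lemma \ref{local} repeatedly, with covers by small balls whose closures lie in the set last constructed. We obtain admissible sets $T=T_0\supset T_1\supset\ldots$, where $\overline T_k\subset T_{k-1}$ and $T_k$ is covered by finitely many balls of radius $1/k$. We also obtain bounded seminorms on the $Z^q(T_k)$ that are compatible with restriction; we denote them all by $p$.

By completeness, any sequence $x_k\in T_k$ has a subsequence that converges to a point of $K=\bigcap T_k$. It follows that for $m\ge1$ the set $K^{[m]}$ is compact and the $T_k^{[m]}$ form a basis of its neighborhoods. Write $\|\ \|_k$ for the supremum over $T_k^{[m]}$. After passing to a subsequence of the $T_k$, there are constants $1\le c_1\le c_2\le\ldots$ with these properties:
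\begin{itemize}
\item[(i)] $p(z)\le c_k\|z\|_k$ for $z\in Z^q(T_k)$.
\item[(ii)] Each $y\in Z^{q+1}(T_k)$ with $\|y\|_k\le1$ is $\delta g$ for some $g\in C^q(T_k)$ with $\|g\|_{k+1}\le c_k$.
\item[(iii)] Given $k$ and $\eta>0$, there is a seminorm $\rho$ on $C^{q+1}(T)$, dominated by a multiple of each $\|\ \|_i$, such that $\|y\|_{k+1}\le\eta\|y\|_k+\rho(y)$.
\end{itemize}
Here (i) holds because $p$ is bounded. Property (ii) follows from (B), since a bounded family is uniformly bounded near a compact set. For (iii), choose finitely many coordinate balls in $T_k^{[q+2]}$, centered in $K^{[q+2]}$, so that the concentric balls of half the radius cover $K^{[q+2]}$. We may assume the latter cover $T_{k+1}^{[q+2]}$. Take $N$ with $2^{-N}\le\eta$, and let $\rho(y)$ be the sum of the suprema over these balls of the homogeneous Taylor terms of $y$ of degree $\le N$ at their centers. Cauchy's estimates give (iii).

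Put $\eta_k=2^{-k}c_{k+3}^{-2}$, and let $\rho_k$ correspond to $k,\eta_k$ in (iii). Choose $0<\var_i\le\eta_i$ so small that for $f\in C^q(T)$
$$
\|f\|_i\le\var_i\quad\text{implies}\quad\|\delta f\|_i\le2^{-i}\ \text{ and }\ \rho_k(\delta f)\le2^{-i}\eta_k\text{ for }1\le k<i.
$$
Let $W$ consist of all finite sums $f_1+\ldots+f_m$ with $f_i\in C^q(T)$, $\|f_i\|_i\le\var_i$. This set is convex, balanced, and absorbs each bounded family, so it is a zero neighborhood. We show that $p(z)\le5$ for any cocycle $z=f_1+\ldots+f_m$ in $W$.

For $0<k<m$ consider
$$
y_k=\delta(f_1+\ldots+f_k)=-\delta(f_{k+1}+\ldots+f_m).
$$
The first expression gives $\|y_k\|_k\le1$, the second $\rho_k(y_k)\le\eta_k$. Hence $\|y_k\|_{k+1}\le2\eta_k$ by (iii). By (ii), $y_k=\delta g_k$ over $T_{k+1}$, with $\|g_k\|_{k+2}\le2c_{k+1}\eta_k$. Set $g_0=g_m=0$. Then $z_k=f_k-g_k+g_{k-1}$ is a cocycle of $T_{k+2}$, and $z=z_1+\ldots+z_m$ over $T_{m+2}$. By (i),
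\[
p(z)\le\sum_{k=1}^m c_{k+2}\|z_k\|_{k+2}\le5\sum_{k\ge1}c_{k+3}^2\eta_k=5.\qedhere
\]
\end{proof}

It remains to remove the countability assumptions. The tool is the following case of the Mackey--Ulam theorem. The factors in it are spaces of cochains or cocycles, and a family in the product is bounded if it is so in each factor.

\begin{lemma}\label{ulam}
A bounded seminorm $p$ on a product of at most continuum many factors depends on only finitely many coordinates.
\end{lemma}

\begin{proof}
Index the factors by points of $[0,1]$. Each $t_0\in[0,1]$ has a punctured neighborhood such that $p$ vanishes on the elements supported there. Otherwise we could find $f_k$ supported in $\{0<|t-t_0|<1/k\}$ with $p(f_k)=k$, and these form a bounded family. Finitely many of the unpunctured neighborhoods cover $[0,1]$, and $p$ depends only on the coordinates at their centers.
\end{proof}

\begin{proof}[Proof of Lemma \ref{born} in general]
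First let $\fV$ be countable and $M$ arbitrary. The components of $M$, with their induced covers, fall into at most continuum many isomorphism types, since each is described by a separable Banach space and a sequence of locally closed subsets. By Lemma \ref{ulam} we may assume there is only one type, so that $M=M_0\times I$ with $M_0$ connected, $I$ discrete, and $\fV$ pulled back from $M_0$. Let $C_\infty\subset C^q(\fV,L)$ be the space of $\ell^\infty(I,E)$--valued cochains on $M_0$. By the connected case, there is a bounded seminorm $p'$ on $C_\infty$ that dominates $p$ on its cocycles. Replacing $p'(f)$ by $\sup_{J\subset I}p'(1_Jf)$, we arrange that multiplication by characteristic functions $1_J$ does not increase $p'$.

Call $J\subset I$ large if $p(z)=p(1_Jz)$ for all $z\in Z^q(\fV,L)$. The intersection of two large sets is large. For $f\in C^q(\fV,L)$ put
$$
p''(f)=\inf\{p'(1_Jf)\colon J\text{ is large},\ 1_Jf\in C_\infty\}.
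$$
Given a bounded family $B\subset C^q(\fV,L)$, associate with $i\in I$ the sequence of suprema of the $i$th slice of $B$ over the members of a fixed countable base. There are at most continuum many such sequences, so by Lemma \ref{ulam} only finitely many occur on some large $J$. Then $1_JB$ is bounded in $C_\infty$. Thus $p''$ is a bounded seminorm on $C^q(\fV,L)$. It dominates $p$, which is therefore continuous.

Now let $\fV$ be arbitrary. On each component of $M$ list the traces of the members of $\fV$, repetitions allowed, by $t\in[0,1]$, in such a way that those with rational $t$ already cover. Taking the union over the components for each $t$ gives a Stein cover $\fV'$. On each component $\fV$ and $\fV'$ refine one another. The two refinement maps $\alpha,\beta$ and the usual homotopy $h$ are signed sums of pullbacks, and $z=\beta\alpha z+\delta hz$ for $z\in Z^q(\fV,L)$. Since $p\circ\delta h$ is a bounded seminorm on all of $C^q(\fV,L)$, it suffices to treat $p\circ\beta$ on $Z^q(\fV',L)$. In other words, we may assume $\fV=\fV'$.

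By Lemma \ref{ulam}, $p(\delta u)$ now depends only on the restriction of $u\in C^{q-1}(\fV,L)$ to some countable subcover $\fV_0$. If $\delta u$ vanishes on $\fV_0$, then by Theorem \ref{AB}(b) and extension by zero, $u$ agrees on $\fV_0$ with a coboundary of the augmented complex of $\fV$, and so $p(\delta u)=0$. Hence $p(z)=p_0(z|\fV_0)$ with a seminorm $p_0$ on $Z^q(\fV_0,L)$. By (B) and extension by zero, $p_0$ is bounded. By the countable case it is continuous, and then so is $p$.
\end{proof}

\end{document}
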